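\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\forces}{\Vdash}
\newcommand{\ot}{\mathop{\rm ot}}
\newcommand{\tc}{\mathop{\rm tc}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\ZFC}{\hbox{\sc zfc}}
\newcommand{\ZF}{\hbox{\sc zf}}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Sublemma}{Lemma}[Thm]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Question}[Thm]{Question}

\begin{document}

\title{A short proof that the Ground Axiom is first-order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reitz proved that the Ground Axiom, which denies that the universe arises from an inner model by nontrivial set forcing, is equivalent to a first-order sentence. This note gives a shorter proof, based on an explicit test for membership in a ground model. A set of ordinals lies in the ground exactly when every cofinal family of small sets contains a chain along whose union the set collapses into a fixed parameter. The proof needs no uniqueness theorem for inner models and no fragment of $\ZFC$. The Laver--Woodin theorem on the definability of grounds follows at once.
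\end{abstract}

\maketitle

\section{Introduction}

A forcing extension remembers where it came from. Laver \cite{Laver} and Woodin \cite{Woodin} discovered independently that a model of $\ZFC$ is definable from a parameter in each of its set forcing extensions. It is then natural to ask whether the universe can tell that it is a forcing extension at all. This is the subject of the following axiom, due to Hamkins and Reitz \cite{Reitz}.

\begin{Def}\rm
An inner model $W$ of $\ZFC$ is a \emph{ground} if $V=W[G]$ for some poset $P\in W$ and some $W$-generic filter $G\subseteq P$. The forcing is \emph{nontrivial} if $G\notin W$. The \emph{Ground Axiom} says that $V$ has no ground other than itself.
\end{Def}

Although the axiom quantifies over classes, Reitz showed that one first-order sentence expresses it \cite[Theorems 4 and 7]{Reitz}. My purpose is to simplify the proof of that theorem.

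The standard proof identifies a ground implicitly, as the only model of a certain kind. Its core is a uniqueness lemma, whose proof is due to Hamkins \cite{Laver}, \cite[Lemma 7.2]{Reitz}. Given two models with the cover and approximation properties of \cite{Hamkins} and a common initial part, one builds covers lying in both, deduces that they have the same small sets of ordinals, and then deduces that they have the same sets of ordinals. To make a definition of this, one isolates a fragment of $\ZFC$, verifies that the hypotheses pass to suitable rank initial segments, and assembles the unique local models. This is the route taken in \cite{Reitz} and \cite{FHR}. Usuba's variants \cite{UsubaDDG,UsubaLS} change the covering properties and the fragment, and likewise go through the uniqueness of local models. For versions over weak base theories, see Glazer and Meadows \cite{GlazerMeadows}, who build on work of Schlutzenberg.

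I will instead test one set at a time, by a condition that mentions no model. With no second model to compare, the uniqueness lemma disappears, and so do the fragment of $\ZFC$, the rank initial segments and their coherence. Not even the preservation of cardinals is used.

Several ingredients are borrowed. Interleaving two chains, and moving a set into the parameter by way of its order type, both come from Hamkins's proof of the uniqueness lemma. Usuba \cite[Section 4]{UsubaLS} uses the transitive collapse of an elementary submodel for the same purpose. Lemma \ref{L:Forcing} below consists of the usual covering fact and a one-sided form of the approximation property. Testing an object on its small approximations is an old idea; see Kueker \cite{Kueker}. The passage from definability to the Ground Axiom by the inner model criterion follows Fuchs, Hamkins and Reitz \cite{FHR}. The new step is to replace Hamkins's second model by an \emph{arbitrary} cofinal family. This turns the interleaving into a definition, which I have not found in the literature.

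Section \ref{S:Main} contains the whole proof. Section \ref{S:Phi}, on which that proof does not depend, shows that the same test also validates the particular formula proposed by Reitz.

Throughout, cardinalities and successor cardinals are computed in $V$ unless a superscript says otherwise. Given an infinite regular cardinal $\delta$, I call a set \emph{small} if it has size less than $\delta$. A family $C$ of small subsets of $\theta$ is \emph{cofinal} if every small subset of $\theta$ is included in a member of $C$. A \emph{$\delta$-chain} is a sequence $\langle b_\xi\mid\xi<\delta\rangle$ with $b_\xi\subseteq b_\eta$ whenever $\xi<\eta$. Grounds are not assumed in advance to be definable.

\section{One sentence expresses the Ground Axiom}\label{S:Main}

\begin{Thm}[Reitz]\label{T:Main}
There is a sentence in the language of set theory which is true in a model of $\ZFC$ if and only if that model is a nontrivial set forcing extension of one of its inner models.
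\end{Thm}

The sentence is displayed in Theorem \ref{T:Sentence}. It is built from the following notion, which is visibly first-order in $A$, $\delta$ and $z$.

\begin{Def}\rm\label{D:Condense}
Let $\delta$ be a regular cardinal, let $A$ be a set of ordinals, and let $\theta$ be the least ordinal with $A\subseteq\theta$. For $X\subseteq\theta$, put
$$A_X=\{\ot(X\cap\alpha)\mid\alpha\in A\cap X\},$$
the image of $A\cap X$ under the order isomorphism of $X$ with its order type. Say that $A$ \emph{condenses to $z$} if every cofinal family of small subsets of $\theta$ contains a $\delta$-chain whose union $X$ satisfies $A_X\in z$.
\end{Def}

\begin{Thm}\label{T:Test}
Suppose $V=W[G]$, where $G$ is $W$-generic for $P\in W$. Let $\delta>|P|$ be regular and let $z=W\cap\Pow(\delta^+)$. Then a set of ordinals belongs to $W$ if and only if it condenses to $z$.
\end{Thm}

Forcing enters the proof only through the next lemma.

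\begin{Sublemma}\label{L:Forcing}
Suppose $A\subseteq S\in W$.
\begin{enumerate}
\item[(a)] If $A$ is small, then $A\subseteq B\subseteq S$ for some small $B\in W$.
\item[(b)] If $A\notin W$, then there is a small $w\subseteq A$ such that no $B\in W$ satisfies $w\subseteq B\subseteq A$.
\end{enumerate}
\end{Sublemma}

\begin{proof}
(a) Let $\dot f$ name a surjection from some $\mu<\delta$ onto $A$. In $W$, let $B$ be the set of $s\in S$ such that, for some $\xi<\mu$, some condition forces that $\dot f$ is a function with $\dot f(\check\xi)=\check s$. Then $A\subseteq B$ and $|B|\leq|P\times\mu|<\delta$.

(b) Let $\dot A$ name $A$. For each $p\in G$, the set $A_p=\{s\in S\mid p\forces\check s\in\dot A\}$ is a subset of $A$ lying in $W$, so I can choose $s_p\in A\setminus A_p$. Let $w=\{s_p\mid p\in G\}$. If $B\in W$ and $B\subseteq A$, then some $p\in G$ forces $\check B\subseteq\dot A$. Hence $B\subseteq A_p$, and $B$ omits $s_p$.
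\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Test}]
Fix $A$ and $\theta$ as in Definition \ref{D:Condense}. Suppose $X$ is the union of a $\delta$-chain of small subsets of $\theta$, each lying in $W$. By regularity, every small subset of $X$ is included in a term of the chain, so $X\in W$ by (b). The order isomorphism of $X$ with $\ot(X)$ is then in $W$, and $\ot(X)<\delta^+$. So for every such union,
\begin{equation}\tag{$\dagger$}
X\in W,\qquad\text{and}\qquad A_X\in z\iff A\cap X\in W.
\end{equation}

Suppose $A\in W$, and let $C$ be cofinal. Using (a), and the regularity of $\delta$ at limit stages, choose small subsets of $\theta$
$$a_0\subseteq b_0\subseteq a_1\subseteq b_1\subseteq\dots\subseteq a_\xi\subseteq b_\xi\subseteq\cdots\qquad(\xi<\delta)$$
with $a_\xi\in W$ and $b_\xi\in C$. The two chains have the same union $X$. By $(\dagger)$, $X\in W$, so $A\cap X\in W$ and $A_X\in z$. Thus $A$ condenses to $z$.

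Suppose $A\notin W$, and take $w$ as in (b). By (a), the family $C$ of small $b\in W$ with $w\subseteq b\subseteq\theta$ is cofinal. If $X$ is the union of a $\delta$-chain from $C$, then $w\subseteq A\cap X\subseteq A$. So $A\cap X\notin W$, and $A_X\notin z$ by $(\dagger)$. Thus $A$ does not condense to $z$.
\end{proof}

The rest is routine. For any regular $\delta$ and any set $z$, define the class
$$N(\delta,z)=\bigcup\{L[A]\mid A\text{ is a set of ordinals that condenses to }z\}.$$
If $W$ is an inner model of $\ZFC$, then $L[A]\subseteq W$ for each set of ordinals $A\in W$. Conversely, each $x\in W$ lies in such an $L[A]$: let $A\in W$ code a relation on an ordinal isomorphic to $\langle\tc(\{x\}),\in\rangle$, and take its Mostowski collapse in $L[A]$. So Theorem \ref{T:Test} gives the definability theorem of Laver and Woodin.

\begin{Cor}\label{C:Laver}
In the situation of Theorem \ref{T:Test}, $W=N(\delta,z)$. In particular, $W$ is definable in $V$ from parameters in $W$.
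\end{Cor}

To recognize when $N(\delta,z)$ is a ground, I use the textbook \emph{inner model criterion} \cite[Theorem 13.9]{Jech}. A transitive class is an inner model of $\ZF$ if and only if it is closed under the G\"odel operations and is almost universal, meaning that each of its subsets is included in one of its elements.

\begin{Thm}\label{T:Sentence}
The Ground Axiom fails if and only if there are a regular cardinal $\delta$ and sets $z$, $P$, $G$ such that, writing $N=N(\delta,z)$:
\begin{enumerate}
\item for every ordinal $\alpha$, some set of ordinals $A$ condenses to $z$ and satisfies $N\cap V_\alpha\in L[A]$;
\item $P\in N$ is a poset, $G\subseteq P$ is an $N$-generic filter, $G\notin N$, and every set has the form $\tau_G$ for a $P$-name $\tau\in N$.
\end{enumerate}
\end{Thm}

\begin{proof}
Suppose $V=W[G]$ by nontrivial forcing $P$, and choose $\delta$ and $z$ as in Theorem \ref{T:Test}. Then $N=W$, so (2) holds, and (1) holds because $W\cap V_\alpha\in W$.

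Conversely, assume (1) and (2). As a union of inner models, $N$ is transitive. By (1) it is almost universal. Also by (1), any two elements of $N$ lie in a single $L[A]\subseteq N$, so $N$ is closed under the G\"odel operations. Thus $N$ is an inner model of $\ZF$. It satisfies Choice, since each of its elements has a bijection with an ordinal in some $L[A]\subseteq N$. By (2), $V=N[G]$ is a nontrivial forcing extension of $N$.
\end{proof}

The relation $x\in N(\delta,z)$ is first-order in $x$, $\delta$ and $z$, so the condition in Theorem \ref{T:Sentence} is a single sentence. This proves Theorem \ref{T:Main}.

\section{Reitz's formula}\label{S:Phi}

Reitz also names a specific formula $\Phi$ for the failure of the Ground Axiom \cite[Theorem 7]{Reitz}. To recover his result in full, I now derive this from the test. The additional work is needed only because $\Phi$ speaks of models of a weak theory.

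That theory, $\ZFC_\delta$, has the Zermelo axioms, Choice, the regularity of $\delta$, Replacement for functions on $\delta$, and a coding axiom: for every $x$, the structure $\langle\tc(\{x\}),\in\rangle$ is isomorphic to a relation on an ordinal. Call $\gamma$ \emph{suitable} if $\gamma=\beth_\gamma$ and $\gamma$ has cofinality above $\delta$. For such $\gamma$, the set $V_\gamma$ equals $H_\gamma$ and satisfies $\ZFC_\delta$.

\begin{Def}\rm
Given $\delta$, $z$, $P$ and $G$, a \emph{witness at $\gamma$} is a transitive model $M\subseteq V_\gamma$ of $\ZFC_\delta$, of height $\gamma$, such that $(H_{\delta^+})^M=z$, $M[G]=V_\gamma$, and the following hold for every $A\in V_\gamma$ with $A\subseteq M$.
\begin{itemize}
\item (Cover) If $A$ is small, then $A\subseteq B$ for some $B\in M$ with $|B|^M<\delta$.
\item (Approximation) If $A\cap B\in M$ for all $B\in M$ with $|B|^M<\delta$, then $A\in M$.
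\end{itemize}
The formula $\Phi(\delta,z,P,G)$ says that $\delta$ is regular, $P\in z$ is a small poset, $G\subseteq P$ is $z$-generic, and there is a witness at every suitable $\gamma$.
\end{Def}

\begin{Thm}[Reitz]\label{T:Phi}
The Ground Axiom fails if and only if $\Phi(\delta,z,P,G)$ holds for some $\delta$, $z$, $P$ and $G$ with $G\notin z$.
\end{Thm}

The clause $G\notin z$ spells out the nontriviality of the forcing, which is tacit in \cite{Reitz}. I first check that a witness can decode its codes.

\begin{Sublemma}\label{L:Collapse}
Let $M$ be a witness at a suitable $\gamma$, and let $E\in M$ be a well-founded relation on $D\in M$. Then the collapsing map $\pi(d)=\{\pi(e)\mid e\mathrel{E}d\}$ belongs to $M$.
\end{Sublemma}

\begin{proof}
Note that $\pi\in V_\gamma$, since its values have rank below $|D|^+$. Let $T\in M$ be transitive, and consider the following requirement on $R\subseteq D\times T$: for all $d\in D$ and $t\in T$,
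$$d\mathrel{R}t\iff(\forall e\mathrel{E}d)(\exists s\in t)\,e\mathrel{R}s\ \wedge\ (\forall s\in t)(\exists e\mathrel{E}d)\,e\mathrel{R}s.$$
The right side is monotone in $R$. So $M$ contains a solution by the Knaster--Tarski fixed point argument, which needs no Replacement. By induction on $E$, any solution equals $\pi\cap(D\times T)$, and this set is therefore in $M$.

By the coding axiom, each $B\in M$ is included in such a $T$. Hence $\pi[D']\cap B\in M$ for all $B\in M$ and all $D'\subseteq D$ in $M$. By approximation, $\pi[D']\in M$ whenever $\pi[D']\subseteq M$. Induction on $E$ now gives $\pi(d)\in M$ for every $d$, and then $\pi[D]\in M$. Taking $T=\pi[D]$ gives $\pi\in M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Phi}]
Suppose $V=W[G]$ by nontrivial forcing $P$. Choose a regular $\delta>|\tc(\{P\})|$ and put $z=(H_{\delta^+})^W$. A suitable $\gamma$ is also suitable in $W$, so $M=W\cap V_\gamma$ satisfies $\ZFC_\delta$, and $M[G]=V_\gamma$ by the usual bounds on the ranks of names. Any $A\in V_\gamma$ with $A\subseteq M$ is a subset of $S=W\cap V_\alpha$ for some $\alpha<\gamma$, so cover follows from Lemma \ref{L:Forcing}(a). For approximation, suppose $A\notin M$. Take $w$ as in (b), and a small $B\in W$ with $w\subseteq B\subseteq S$. Then $w\subseteq A\cap B\subseteq A$, so $A\cap B\notin M$. Thus $M$ is a witness.

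Conversely, assume $\Phi(\delta,z,P,G)$ and $G\notin z$. There are only set many possible values of $M\cap\Pow(\delta^+)$, so one value $y$ is taken by witnesses at unboundedly many suitable $\gamma$. Consider only the witnesses with this value.

The proof of Theorem \ref{T:Test} applies to such a witness $M$ at $\gamma$, for every $\theta<\gamma$. Indeed, the order isomorphisms are in $M$ by Lemma \ref{L:Collapse}, and (a) follows from cover. For (b), if $A\subseteq\theta$ is not in $M$, approximation gives a small $B\in M$ with $w=A\cap B\notin M$. No $B'\in M$ satisfies $w\subseteq B'\subseteq A$, as otherwise $w=B'\cap B\in M$. So a bounded subset of $\gamma$ lies in $M$ exactly when it condenses to $y$.

Let $M$ and $M'$ be witnesses at $\gamma\leq\gamma'$. They have the same bounded subsets of $\gamma$. Lemma \ref{L:Collapse} puts the G\"odel pairing function on each $\alpha<\gamma$ into both, so they have the same relations on ordinals below $\gamma$. Since $V_\gamma=H_\gamma$, an element of either model lies in $V_\gamma$ exactly when that model codes it on an ordinal below $\gamma$. By Lemma \ref{L:Collapse} the other model decodes it, and so $M=M'\cap V_\gamma$. If $\gamma<\gamma'$, the same description and Separation give $M\cap B\in M'$ for every $B\in M'$, whence $M\in M'$ by approximation.

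The union $W$ of these witnesses is therefore a definable transitive class which is almost universal and closed under the G\"odel operations. It is an inner model of $\ZF$ by the criterion, and it satisfies Choice by the coding axiom. Every subset of $P$ in $W$ lies in $z$, so $G$ is $W$-generic and $G\notin W$. Finally, $M[G]=V_\gamma$ for each witness, so $V=W[G]$.
\end{proof}

\section{Open Questions}

The proof of Theorem \ref{T:Test} uses Choice to select the points $s_p$ and to build the two chains, and Corollary \ref{C:Laver} uses it to code sets by ordinals. Partial results without Choice were obtained by Gitman and Johnstone \cite{GitmanJohnstone} and by Usuba \cite{UsubaLS}. A positive answer to the following would settle the general problem they consider.

\begin{Question}
Is there a membership test, in the spirit of Definition \ref{D:Condense}, which provably in $\ZF$ defines every ground from a parameter, including grounds in which Choice fails?
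\end{Question}

\end{document}
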